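\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{definizione}{Definition}
\newtheorem{oss}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}_s}
\newcommand{\Hu}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[The sharp Croke-Osserman-Taylor constant]{The sharp constant in the fractional\\ Croke-Osserman-Taylor inequality,\\ up to a universal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the best constant in the fractional Poincar\'e inequality of order $1/2<s\le 1$, among planar open sets with unit inradius and connectivity $k$. We determine it up to an additive error which is bounded independently of $s$ and $k$, by comparison with a circular potential well. It follows that the least first eigenvalue of $(-\Delta)^s$ in this class has order $\min\{2s-1,k^{-s}\}$, whereas the known lower bound has order $(2s-1)\,k^{-s}$. We also obtain the exact leading constants, both as $s$ goes to $1/2$ and as $k$ goes to $\infty$. The latter result includes the classical Laplacian.
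\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Goal of the paper}
For $0<s\le 1$ and an open set $\Omega\subseteq\R^2$, the bottom of the spectrum of the fractional Dirichlet-Laplacian is
\[
\lambda_s(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\E(u)}{\|u\|^2_{L^2(\Omega)}},\qquad\mbox{where }\ \E(u):=\int_{\R^2}|\xi|^{2s}\,|\widehat u(\xi)|^2\,d\xi
\]
and $\widehat u$ is the unitary Fourier transform. Thus $\mathcal{E}_1$ is the Dirichlet integral, while for $s<1$
\begin{equation}\label{gagliardo}
\E(u)=c_s\iint_{\R^2\times\R^2}\frac{|u(x+y)-u(x)|^2}{|y|^{2+2s}}\,dx\,dy,\qquad c_s=\frac{s\,4^s\,\Gamma(1+s)}{2\pi\,\Gamma(1-s)}.
\end{equation}
We compare $\lambda_s(\Omega)$ with the {\it inradius} $r_\Omega$, the supremum of the radii of the disks contained in $\Omega$.

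\begin{definizione}
Let $(\R^2)^*=\R^2\cup\{\infty\}$ be the Riemann sphere. A connected open set $\Omega\subseteq\R^2$ is {\it multiply connected of order $k$} when $(\R^2)^*\setminus\Omega$ has exactly $k$ connected components.
\end{definizione}

The object of this paper is the sharp constant
\[
\Lambda_{s,k}:=\inf\Big\{\lambda_s(\Omega)\,r_\Omega^{2s}\,:\,\Omega\mbox{ multiply connected of order }k,\ r_\Omega<+\infty\Big\}.
\]
It vanishes for $s\le 1/2$, see \cite[Theorem 1.3]{BB1}. We want to compute it for $1/2<s\le 1$, with an error which is uniform in both parameters.

\subsection{The Croke-Osserman-Taylor inequality}
For $s=1$, the positivity of $\Lambda_{1,1}$ was discovered by Makai \cite{Mak} and again by Hayman \cite{Ha}; see \cite{BC} for numerical bounds. For $k\ge2$, Osserman \cite{Os} proved $\Lambda_{1,k}\ge 1/k^2$. Taylor \cite{Ta} found the correct order $1/k$, and Croke \cite{Cr} obtained $\Lambda_{1,k}\ge 1/(2k)$.

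The fractional case is due to Bianchi and Brasco, who treated $k=1$ in \cite{BB1} and every $k$ in \cite{BB2}. They work with the quantity $\lambda_1^s:=\lambda_s/c_s$. Since $c_s$ is comparable to $1-s$ on $[1/2,1)$, in our normalization \cite[Theorem 1.1]{BB2} reads
\begin{equation}\label{old}
\Lambda_{s,k}\ge c\,\frac{2s-1}{k^s},\qquad\mbox{for }\ \frac12<s<1.
\end{equation}
They also show that the order of \eqref{old} is right in each parameter, when the other one is kept fixed.

Later work has extended these results in other directions. Bozzola and Brasco \cite{BoB} treat local Poincar\'e-Sobolev constants, Bozzola and Talluri \cite{BT} give bounds in terms of a fractional capacitary inradius, and Bianchi, Bozzola and Brasco \cite{BBB} consider orders $s>1$. To our knowledge, \eqref{old} and Croke's bound have not been improved, and no sharp constant has been identified in any asymptotic regime.

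\subsection{Main results}
Throughout the paper we set
\[
h:=\frac{3\sqrt3}{2},\qquad \gamma_s:=\frac{\pi}{2}\,(2s-1).
\]
The number $h$ is the area of a regular hexagon inscribed in the unit circle. For $\gamma>0$ and $a\ge0$, let $D_a$ be the open disk of area $a$ centered at the origin (so $D_0=\emptyset$), and define
\[
\mu_s(\gamma,a):=\inf_{\|\varphi\|_{L^2(\R^2)}=1}\left\{\E(\varphi)+\gamma\int_{\R^2\setminus D_a}\varphi^2\,dx\right\},\qquad \mu_{s,k}:=\mu_s(\gamma_s,h\,k).
\]
Thus $\mu_{s,k}$ is the ground state energy of $(-\Delta)^s$ in a circular well of depth $\gamma_s$ and area $h\,k$.

\begin{teo}[Main Theorem]\label{teo:main}
There is an absolute constant $C$ with the following property. Let $1/2<s\le1$ and $k\in\mathbb{N}\setminus\{0\}$. If $\Omega\subseteq\R^2$ is an open set with finite inradius and $(\R^2)^*\setminus\Omega$ has at most $k$ connected components, then
\[
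\lambda_s(\Omega)\ge\left(\frac{1}{\sqrt{\mu_{s,k}}}+C\right)^{-2}\left(\frac1{r_\Omega}\right)^{2s}.
\]
\end{teo}

Only the additive constant can be improved in this estimate.

\begin{teo}[Optimality]\label{teo:optimal}
There is an absolute constant $C$ such that
\[
\left|\frac1{\sqrt{\Lambda_{s,k}}}-\frac1{\sqrt{\mu_{s,k}}}\right|\le C,\qquad\mbox{for every }\ \frac12<s\le1\ \mbox{ and }\ k\in\mathbb{N}\setminus\{0\}.
\]
\end{teo}

\begin{cor}\label{cor:main}
There are absolute constants $c,C>0$ such that, for $1/2<s\le 1$ and $k\ge1$:
\begin{enumerate}
\item we have $|\Lambda_{s,k}-\mu_{s,k}|\le C\,\mu_{s,k}^{3/2}$ and
\[
c\,\min\{2s-1,\,k^{-s}\}\le\Lambda_{s,k}\le C\,\min\{2s-1,\,k^{-s}\};
\]
\item if $B_1$ is the unit disk, we have
\[
\left|\frac1{\sqrt{\Lambda_{s,k}}}-\frac{(h\,k/\pi)^{s/2}}{\sqrt{\lambda_s(B_1)}}\right|\le\frac{C}{\sqrt{2s-1}},\qquad\mbox{and so}\qquad\lim_{k\to\infty}k^s\,\Lambda_{s,k}=\left(\frac{2\pi}{3\sqrt3}\right)^s\lambda_s(B_1);
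\]
\item if $(2s-1)\,k^s\le c$, we have
\[
\left|\Lambda_{s,k}-\frac\pi2\,(2s-1)\right|\le C\,(2s-1)^{3/2}.
\]
\end{enumerate}
\end{cor}

Point (1) improves \eqref{old} by the unbounded factor $\min\{k^s,(2s-1)^{-1}\}$. For $s=1$, point (2) gives
\[
\lim_{k\to\infty}k\,\Lambda_{1,k}=\frac{2\pi\,j_{0,1}^2}{3\sqrt3}=6.99\ldots,
\]
where $j_{0,1}$ is the first zero of the Bessel function $J_0$. This should be compared with Croke's constant $1/2$. By point (3), close to $s=1/2$ the holes have no effect at leading order, as long as $k$ stays below a small multiple of $(2s-1)^{-2}$. Since $c_{1/2}=1/(4\pi)$, in the normalization of \cite{BB2} the sharp constant is asymptotic to $2\pi^2\,(2s-1)$, for every fixed $k$.

\begin{oss}
Our results give $\Lambda_{s,k}/\mu_{s,k}\to1$ along every sequence on which $\Lambda_{s,k}$ tends to $0$. They do not give the exact value of $\Lambda_{s,k}$ at a fixed pair $(s,k)$, a question which contains the open problem of the best Makai-Hayman constant. We have not computed $C$, and we claim no numerical improvement for $s=1$ and small $k$.
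\end{oss}

\subsection{Comments on the proofs}
The almost optimal sets explain the shape of $\mu_{s,k}$. The holes are points of a triangular lattice. They are invisible to $\lambda_s$ and they allow a disk of area about $h\,k$ to have inradius $1$. Outside this disk one removes parallel lines at distance $2$, which for $s$ close to $1/2$ act like the constant potential $\gamma_s$. The lower bound must exclude every other arrangement, including those which mix points and curves. It has three ingredients.
\begin{enumerate}
\item A union of segments of total length $L$, with $m$ components, leaves no room for a disk of radius larger than $1$ only in a region of area at most $2L+h\,(m-1)$ (Proposition \ref{prop:covering}). For isolated points this is the covering theorem of Kershner \cite{Ke}, see also \cite{FT}. The Bonnesen-type inequality used by Osserman and Croke has the same form, with $\pi$ in place of $h$. A related constrained covering problem is studied in \cite{BM}.
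\item We construct a measure on the complement of $\Omega$ which behaves like length in this inequality and has the same Riesz potential as a straight line, up to lower order terms (Proposition \ref{prop:measure}). Bounding the capacity of a continuum through a one-dimensional image of it is an idea of \cite{Ta,BB2}, and the thinning step imitates the proof of Frostman's lemma. The outcome is a Poincar\'e inequality with sharp leading constant, valid outside an exceptional set of area $h\,k$.
\item A truncation argument converts the error terms of that inequality into a bounded additive error (Lemma \ref{lm:trunc}).
\end{enumerate}
The replacement of a fine Dirichlet region by a potential goes back to the theory of perforated domains, see \cite{CM}. Parallel lines appear as asymptotically optimal Dirichlet regions of given length in the work of Tilli and Zucco \cite{TZ}, and combs and punctured squares are the examples used in \cite{BB2}.

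\subsection{Plan of the paper}
Section \ref{sec:2} fixes the notation and proves the covering inequality. Section \ref{sec:3} is about the potential well, and Section \ref{sec:4} contains the capacitary estimates. Theorem \ref{teo:main} is proved in Section \ref{sec:5}. Theorem \ref{teo:optimal} and Corollary \ref{cor:main} are proved in Section \ref{sec:6}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $B_r(x)$ for open disks, $A^{(r)}=\{x:\dist(x,A)<r\}$, and $f\wedge t=\min\{f,t\}$. Functions are real-valued and $\|\cdot\|$ is the norm of $L^2(\R^2)$. A {\it network} is a non-empty finite union of closed segments and points. For a non-empty compact set $\Gamma$ we define the upper semicontinuous function
\[
\mathcal{R}_\Gamma(x):=\sup\Big(\{1\}\cup\big\{\varrho>0\,:\,\exists\, y\mbox{ with }x\in\overline{B_\varrho(y)},\ B_\varrho(y)\cap\Gamma=\emptyset\big\}\Big)\in[1,+\infty].
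\]
We will use the {\it boundary bumping theorem} \cite[Chapter V]{Na}: if $F$ is a closed proper subset of a compact connected metric space, then each component of $F$ meets the relative boundary of $F$.

\subsection{A covering inequality}
For $\ell\ge0$ we set
\[
\Phi(\ell):=\int_0^\ell\sqrt{(1-t^2/4)_+}\,dt,\qquad\Psi(\ell):=\min\{\Phi(\ell),\,h/2\}.
\]
The function $\Psi$ is concave and non-decreasing, and $\Psi(\ell)\le\min\{\ell,h/2\}$.

\begin{lemma}\label{lm:triangle}
A triangle $T$ with sides $\ell_1\le\ell_2\le\ell_3$ and circumradius $R$ satisfies
\[
\frac{|T|}{\max\{1,R\}^2}\le\Psi(\ell_1)+\Psi(\ell_2)-\Psi(\ell_3).
\]
\end{lemma}

\begin{proof}
Suppose first that $R\le1$. We claim that
\begin{equation}\label{phi}
|T|\le\Phi(\ell_1)+\Phi(\ell_2)-\Phi(\ell_3).
\end{equation}
Write $\ell_1=2\sin\alpha$ and $\ell_2=2\sin\beta$, with $0<\alpha\le\beta<\pi/2$. We keep these two sides fixed and vary the angle $\omega$ between them. The third side $\ell(\omega)$ satisfies
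\[
\ell(\omega)^2-4\sin^2\omega=4\,\big(\cos\omega-\cos(\beta-\alpha)\big)\big(\cos\omega+\cos(\alpha+\beta)\big).
\]
Hence the circumradius $R(\omega)=\ell(\omega)/(2\sin\omega)$ is at most $1$ exactly when $\beta-\alpha\le\omega\le\pi-\alpha-\beta$. In this interval
\[
\frac{d}{d\omega}\left(\frac{\ell_1\ell_2}{2}\sin\omega+\Phi(\ell(\omega))\right)=\frac{\ell_1\ell_2}{2}\left(\cos\omega+\sqrt{R(\omega)^{-2}-\sin^2\omega}\right)\ge0.
\]
It is therefore enough to check \eqref{phi} for $\omega=\pi-\alpha-\beta$. The function $F(\theta)=\theta+\sin\theta\cos\theta$ is increasing and equals $\Phi(2\sin\theta)$ for $0\le\theta\le\pi/2$. For this value of $\omega$, the area is
\[
2\sin\alpha\,\sin\beta\,\sin(\alpha+\beta)=F(\alpha)+F(\beta)-F(\alpha+\beta),
\]
while $\Phi(\ell(\omega))=\Phi(2\sin(\alpha+\beta))\le F(\alpha+\beta)$. This proves \eqref{phi}.

If $\Phi(\ell_2)\le h/2$, the statement follows at once from \eqref{phi}. Otherwise $\Psi(\ell_2)=\Psi(\ell_3)$, and we need $|T|\le\Psi(\ell_1)$. Now $|T|\le\Phi(\ell_1)$ by \eqref{phi}, and $|T|\le h/2$ because the equilateral triangle has the largest area for given circumradius.

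Let now $R>1$. The function $t\mapsto\Psi(t\ell_1)+\Psi(t\ell_2)-\Psi(t\ell_3)$ is non-decreasing, since $\Psi'$ is non-negative and non-increasing and $\ell_3\le\ell_1+\ell_2$. We conclude by applying the first case to $T/R$.
\end{proof}

\begin{prop}\label{prop:covering}
If $\Gamma\subseteq\R^2$ is a network with $m$ connected components, then
\[
\int_{\R^2}\frac{dx}{\mathcal{R}_\Gamma(x)^2}\le2\,\Hu(\Gamma)+h\,(m-1).
\]
\end{prop}

\begin{proof}
We first show that, for every finite set $V$ and every connected graph $\mathcal{G}$ with vertex set $V$,
\begin{equation}\label{finite}
\int_{\R^2}\frac{dx}{\mathcal{R}_V(x)^2}\le2\sum_{e\in\mathcal{G}}\Psi(|e|),
\end{equation}
where $|e|$ is the distance between the endpoints of the edge $e$. Outside the convex hull of $V$ we have $\mathcal{R}_V=+\infty$, so we can assume that $V$ is not contained in a line. Take a Delaunay triangulation of $V$, i.e. a triangulation of its convex hull, with vertex set $V$, whose open circumscribed disks do not meet $V$ (see \cite[Chapter 9]{dB}). Let $\mathcal{D}$ be its set of edges and let $e_T$ be a longest side of the triangle $T$. On $T$, the function $\mathcal{R}_V$ is at least the circumradius of $T$. Each edge belongs to at most two triangles, so Lemma \ref{lm:triangle} gives
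\begin{equation}\label{sumT}
\int_{\R^2}\frac{dx}{\mathcal{R}_V^2}\le\sum_T\Big(\sum_{e\subseteq\partial T}\Psi(|e|)-2\,\Psi(|e_T|)\Big)\le2\,\Big(\sum_{e\in\mathcal{D}}\Psi(|e|)-\sum_T\Psi(|e_T|)\Big).
\end{equation}

For $t>0$, consider the plane graph on $V$ formed by the edges $e\in\mathcal{D}$ with $\Psi(|e|)\le t$. Say it has $E_t$ edges and $n_t$ components. By Euler's formula it has $E_t-\#V+n_t$ bounded faces, and each triangle with $\Psi(|e_T|)\le t$ is one of them. The total number of triangles is $\#\mathcal{D}-\#V+1$. By subtraction,
\[
\#\{e\in\mathcal{D}:\Psi(|e|)>t\}-\#\{T:\Psi(|e_T|)>t\}\le n_t-1.
\]
Any two points $p,q\in V$ are joined by a path in $\mathcal{D}$ whose edges have length at most $|p-q|$. Indeed, if the closed disk with diameter $pq$ contains no other point of $V$, then $pq\in\mathcal{D}$. Otherwise it contains a point which is strictly closer than $|p-q|$ to both $p$ and $q$, and we argue by induction on the distance. Consequently, every edge of $\mathcal{G}$ joining two different components has $\Psi(|e|)>t$, and so
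\[
n_t-1\le\#\{e\in\mathcal{G}:\Psi(|e|)>t\}.
\]
Integrating the last two inequalities in $t$ and using \eqref{sumT}, we get \eqref{finite}.

Finally, split $\Gamma$ into segments of length at most $1/j$ which meet only at their endpoints. Let $V_j$ consist of these endpoints and of the isolated points of $\Gamma$. Adding $m-1$ edges we obtain a connected graph, for which the right-hand side of \eqref{finite} is at most $2\Hu(\Gamma)+h(m-1)$. Since $V_j\to\Gamma$ in the Hausdorff distance, we have $\limsup_j\mathcal{R}_{V_j}\le\mathcal{R}_\Gamma$ pointwise. Fatou's lemma concludes the proof.
\end{proof}

\subsection{Functional spaces}
From now on $1/2<s\le1$. We endow $H^s=H^s(\R^2)$ with the norm $\|u\|_{H^s}^2=\|u\|^2+\E(u)$, and $\E(\cdot,\cdot)$ is the bilinear form of $\E$. By \eqref{gagliardo}, or by the chain rule when $s=1$, we have $\E(|u|)\le\E(u)$ and
\begin{equation}\label{markov}
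\E\big(v\wedge t,\,(v-t)_+\big)\ge0,\qquad\mbox{for }0\le v\in H^s,\ t>0.
\end{equation}
If $u\in H^s$ is continuous, tends to $0$ at infinity and vanishes outside $\Omega$, then $\lambda_s(\Omega)\|u\|^2\le\E(u)$. To see this, mollify $(|u|-\varepsilon)_+$ and let $\varepsilon\to0$.

Let $f^*:(0,+\infty)\to[0,+\infty)$ be the right-continuous decreasing rearrangement of $|f|$, for $f\in L^2(\R^2)$. For $a>0$ we define the {\it tail} $\tau_a(f):=\inf\{\|f\|_{L^2(\R^2\setminus F)}:|F|\le a\}$. Then
\begin{equation}\label{tail}
\tau_a(f)^2=\int_a^{\infty}f^*(r)^2\,dr=\int_0^\infty\big(|\{|f|>t\}|-a\big)_+\,2t\,dt,\qquad|\tau_a(f)-\tau_a(g)|\le\|f-g\|.
\end{equation}
Symmetric decreasing rearrangement does not increase $\E$ (see \cite[Theorem 9.2]{AL} for $s<1$). Therefore
\begin{equation}\label{FK}
\mu_s(\gamma,a)\,\|f\|^2\le\E(f)+\gamma\,\tau_a(f)^2,\qquad\mbox{for every }f\in H^s.
\end{equation}

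\section{Some facts on the potential well}\label{sec:3}

By dilating the trial functions, we see that $\mu_s(\gamma,a)\le\mu_s(\gamma,0)=\gamma$ and
\begin{equation}\label{scaling}
\mu_s(\gamma,a)\le\left(\frac{a'}{a}\right)^s\mu_s(\gamma,a'),\qquad\mbox{for }0<a\le a'.
\end{equation}
The next result is a stable version of \eqref{FK}.

\begin{lemma}[Truncation lemma]\label{lm:trunc}
Let $\gamma,a>0$, $M,X\ge0$ and $0\le v\in H^s$. Suppose that $\E(v)+X^2\le1$ and
\[
\tau_a(v\wedge t)\le\big(\gamma^{-1/2}+M\big)\,X+M\sqrt{\E(v\wedge t)},\qquad\mbox{for every }t>0.
\]
Then $\|v\|\le\mu_s(\gamma,a)^{-1/2}+3M$.
\end{lemma}

\begin{proof}
We set
\[
\varepsilon=M\sqrt\gamma,\qquad\theta=\frac1{1+2\varepsilon},\qquad b=\frac1{\sqrt{\gamma\,a}},\qquad t=\frac b\theta,
\]
and $f=v\wedge t$, $z=(v-t)_++\theta f$, $Y^2=\E(f)$. Observe that $z\wedge b=\theta f$. By \eqref{markov},
\[
\E(z)\le\E(v)-(1-\theta^2)\,Y^2.
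\]
By the assumption and the Cauchy-Schwarz inequality,
\[
\gamma\,\tau_a(\theta f)^2\le\theta^2\big((1+\varepsilon)X+\varepsilon Y\big)^2\le\theta\,\big((1+\varepsilon)X^2+\varepsilon Y^2\big)\le X^2+(1-\theta^2)\,Y^2.
\]
Summing, we obtain
\begin{equation}\label{z}
\E(z)+\gamma\,\tau_a(z\wedge b)^2\le1.
\end{equation}
Let $a'=\max\{a,|\{z>b\}|\}$. By \eqref{tail} we have $\tau_a(z\wedge b)^2=(a'-a)\,b^2+\tau_{a'}(z)^2$. Then \eqref{scaling}, \eqref{FK} and \eqref{z} give
\[
\mu_s(\gamma,a)\,\|z\|^2\le\frac{a'}a\Big(\E(z)+\gamma\,\tau_{a'}(z)^2\Big)\le\frac{a'}a\left(2-\frac{a'}a\right)\le1.
\]
Moreover, $\|\theta f\|^2\le a\,b^2+\tau_a(\theta f)^2\le2/\gamma$ by \eqref{z}. Hence $\|v-z\|=2\varepsilon\,\|\theta f\|\le2\sqrt2\,M$.
\end{proof}

\begin{lemma}\label{lm:well}
For $a>0$ and $0<\gamma\le\gamma'$ we have
\begin{equation}\label{lipschitz}
\mu_s(\gamma,a)^{-1/2}\le\mu_s(\gamma',a)^{-1/2}+3\,\gamma^{-1/2},
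\end{equation}
\begin{equation}\label{dirichlet}
\lambda_s(D_a)^{-1/2}\le\mu_s(\gamma,a)^{-1/2}\le\lambda_s(D_a)^{-1/2}+3\,\gamma^{-1/2}.
\end{equation}
Moreover,
\begin{equation}\label{order}
c\,\min\{2s-1,k^{-s}\}\le\mu_{s,k}\le C\,\min\{2s-1,k^{-s}\},
\end{equation}
and there is an absolute constant $c_0>0$ such that $\mu_{s,k}=\gamma_s$ whenever $\gamma_s\,k^s\le c_0$.
\end{lemma}

\begin{proof}
Let $\varphi$ satisfy $\E(\varphi)+X^2=1$, where $X=\sqrt\gamma\,\|\varphi\|_{L^2(\R^2\setminus D_a)}$. Lemma \ref{lm:trunc} applies to $v=|\varphi|$, with depth $\gamma'$ and $M=\gamma^{-1/2}$. This gives \eqref{lipschitz}.

The first inequality in \eqref{dirichlet} is clear. The second follows from \eqref{lipschitz}, since $\mu_s(\gamma',a)\to\lambda_s(D_a)$ as $\gamma'\to\infty$. Indeed, almost minimizers are bounded in $H^s$ and tend to $0$ in $L^2(\R^2\setminus D_a)$. A subsequence thus converges in $L^2(\R^2)$ to a function of $H^s$ vanishing outside $D_a$, and such a function is in the closure of $C_0^\infty(D_a)$.

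We have $\lambda_s(D_a)=(\pi/a)^s\lambda_s(B_1)$ and $3/4\le\lambda_s(B_1)\le j_{0,1}^{2}$. The upper bound comes from H\"older's inequality, the lower one from $|\widehat u|^2\le\|u\|^2/(4\pi)$ for $u\in C^\infty_0(B_1)$. Then \eqref{order} follows from \eqref{dirichlet} and $\mu_{s,k}\le\gamma_s$.

Finally, if $c_0\le\pi/6$, the condition $\gamma_sk^s\le c_0$ forces $s\le2/3$. Split $\varphi\in H^s$ at the frequency $|\xi|=a^{-1/2}$. The low part is bounded in $L^\infty$ by $C\,a^{(s-1)/2}\sqrt{\E(\varphi)}$, and the high part is bounded in $L^2$ by $a^{s/2}\sqrt{\E(\varphi)}$. Thus $\int_{D_a}\varphi^2\le C\,a^s\,\E(\varphi)$. For $a=hk$ and $c_0$ small, this gives $\gamma_s\int_{D_a}\varphi^2\le\E(\varphi)$, that is $\mu_{s,k}\ge\gamma_s$.
\end{proof}

\section{Capacitary estimates}\label{sec:4}

\subsection{A measure on the complement}
By a {\it lattice set} we mean a finite union of squares $z+[0,1]^2$, with $z\in\Z^2$.

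\begin{prop}\label{prop:measure}
There is an absolute constant $0<\eta_0\le1/20$ with the following property. Let $0<\eta\le\eta_0$ and let $\Sigma\subseteq\R^2$ be a non-empty compact set with at most $k$ components. Then there is a finite positive measure $\nu$, supported in $\Sigma$, such that:
\begin{enumerate}
\item[(i)] $\nu(B_\varrho(x))\le C\varrho$, for every $x\in\R^2$ and $0<\varrho\le1$;
\item[(ii)] for every $x\in\operatorname{supp}\nu$ and $0<\sigma\le1$,
\[
\int_{B_1(x)}|x-y|^{\sigma-1}\,d\nu(y)\le\frac2\sigma+C\log\frac1\eta;
\]
\item[(iii)] for every lattice set $E\subseteq\{x:\dist(x,\Sigma)\le1\}$,
\[
|E|\le(2+C\eta)\,\nu(\operatorname{int}E)+h\,k+C\,\Hu(\partial E).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Declare two components of $\Sigma$ adjacent when their distance is less than $1$. A {\it cluster} is the union of the components in one class of the generated equivalence relation. Distinct clusters are at distance at least $1$. For each cluster $S$ we construct a measure $\nu_S$ and a connected network $\Gamma_S$. If $S$ is a point, we take $\nu_S=0$ and $\Gamma_S=S$. Otherwise, let $m$ be the number of components of $S$ and set
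\[
d_S=\min\{1,\diam S\},\qquad\varepsilon\in\Big(\frac{\eta\,d_S}2,\,\eta\,d_S\Big]\ \mbox{ a power of }2,\qquad\delta=\eta\,\varepsilon.
\]

\smallskip\noindent{\it Step 1: separated pieces.}
Choose points $p_1,\dots,p_m$, one in each component of $S$, and put $K_i=\{p_i\}$ for $i\le m$. Suppose that $K_1,\dots,K_{i-1}$ have been defined, with union $U$, and that some $x\in S$ has $\dist(x,U)\ge\varepsilon+\delta$. Let $S_0$ be the component of $S$ containing $x$, and let $F$ be the component of $\{y\in S_0:\dist(y,U)\ge\delta\}$ containing $x$. Since $S_0$ meets $U$, by boundary bumping there is $p_i\in F$ with $\dist(p_i,U)=\delta$. In particular $|x-p_i|\ge\varepsilon$. We set $K_i=F\cap\overline{B_\varepsilon(p_i)}$.

The points $p_i$ with $i>m$ are $\delta$-separated, so the procedure stops. We call the $p_i$ {\it nodes}. Every point of $S$ is then within $2\varepsilon+\delta\le3\varepsilon$ of a node. For each $i>m$:
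\begin{itemize}
\item $\dist(K_i,K_j)\ge\delta$ for all $j<i$;
\item there is $j<i$ with $|p_i-p_j|\le\varepsilon+\delta$. We fix one and call $p_j$ the {\it parent} of $p_i$;
\item $K_i$ meets $\{y:|y-p_i|=r\}$ for every $r\in[0,\varepsilon]$, because $F$ is connected.
\end{itemize}
Let $y_i(r)$ be the lexicographically first point of the last intersection; this is a Borel function of $r$. Let $\nu_i$ be the image under $y_i$ of Lebesgue measure on $[0,\varepsilon]$. It has mass $\varepsilon$. Since $|x-y_i(r)|\ge\big||x-p_i|-r\big|$, for every $x$ and $\varrho$ we have
\begin{equation}\label{self}
\nu_i(B_\varrho(x))\le2\varrho,\qquad\int_{B_1(x)}|x-y|^{\sigma-1}\,d\nu_i(y)\le\int_{-1}^1|t|^{\sigma-1}\,dt=\frac2\sigma.
\end{equation}

\smallskip\noindent{\it Step 2: thinning, and proof of {\rm(i)} and {\rm(ii)}.}
Consider the half-open dyadic squares $Q$ with side $\ell(Q)\in[\varepsilon,1]$. Let $J$ be a set of indices $i>m$ which is maximal, with respect to inclusion, under the constraints
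\begin{equation}\label{packing}
\varepsilon\,\#\{i\in J:p_i\in Q\}\le6\,\ell(Q),\qquad\mbox{for all these }Q.
\end{equation}
Call $Q$ {\it full} if equality holds. As $6\ell(Q)/\varepsilon$ is an integer, every $p_i$ with $i>m$ and $i\notin J$ lies in a full square. We define $\nu_S=\sum_{i\in J}\nu_i$ and $\nu=\sum_S\nu_S$.

For $\varepsilon\le\varrho\le1$, the bound $\nu_S(B_\varrho(x))\le C\varrho$ follows from \eqref{packing}. For $\varrho<\varepsilon$, by \eqref{packing} at most $C$ of the sets $K_i$ with $i\in J$ meet $B_\varrho(x)$, and we use \eqref{self}. A unit disk meets at most $C$ clusters, so (i) holds.

Let $x\in K_i$, with $i\in J$. The disk $B_1(x)$ meets no other cluster, and the points $y$ of the other pieces in this disk satisfy $\delta\le|x-y|\le d_S$. Since $|x-y|^{\sigma-1}\le|x-y|^{-1}$ and $d_S/\delta\le2/\eta^2$, by (i) and a dyadic decomposition they contribute at most $C\log(1/\eta)$ to the integral in (ii). Together with \eqref{self}, this proves (ii).

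\smallskip\noindent{\it Step 3: the network.}
Let $\mathcal{Q}$ be the family of maximal full squares, which are pairwise disjoint. Take the union of all the nodes, of the closures of the squares of $\mathcal{Q}$, and of the segments joining $p_i$ ($i>m$) to its parent in the following two cases:
\begin{itemize}
\item[(a)] $p_i$ lies in no full square, so that $i\in J$;
\item[(b)] $p_i$ is the node with the smallest index in some $Q\in\mathcal{Q}$.
\end{itemize}
By induction on the index, each node is connected within this union to one of $p_1,\dots,p_m$. Since $S$ is a cluster, any two nodes are joined by a chain of nodes with steps at most $1+6\varepsilon$. Thus we can make the union connected by adding at most $m-1$ segments of length at most $1+6\eta$, which we call {\it links}. Finally, we remove the interiors of the squares of $\mathcal{Q}$. Their boundaries remain, so the result is a connected network $\Gamma_S$.

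Each node belongs to $\Gamma_S$ or to a square of side at most $1$ whose boundary lies in $\Gamma_S$. Therefore
\begin{equation}\label{near}
\diam\Gamma_S\ge\frac{d_S}2,\qquad\mbox{and}\qquad\dist(y,S)\le1\ \Longrightarrow\ \dist(y,\Gamma_S)\le1+3\eta\,d_S.
\end{equation}
This also holds when $S$ is a point, with $d_S=0$.

A segment of type (a) has length at most $(1+\eta)\,\varepsilon$, and we charge it to $\nu_i$. For $Q\in\mathcal{Q}$, the boundary $\partial Q$ and the possible segment of type (b) have total length at most $4\ell(Q)+2\varepsilon\le6\ell(Q)$. We charge them to the measures $\nu_i$ with $i\in J$ and $p_i\in Q$, whose total mass is $6\ell(Q)$. No measure is charged twice, and every point of a charged part is at distance less than $2$ from every point of the corresponding supports. Hence, if $n$ is the number of clusters and $\Gamma=\bigcup_S\Gamma_S$, for every Borel set $A$ we have
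\begin{equation}\label{length}
\Hu(\Gamma\cap A)\le(1+\eta)\,\nu(A^{(2)})+(1+6\eta)\,(k-n),
\end{equation}
where the last term accounts for the links.

\smallskip\noindent{\it Step 4: proof of {\rm(iii)}.}
Consider the network $\Gamma'=(\Gamma\cap E)\cup\partial E$. A component of $\Gamma'$ either contains a unit segment of $\partial E$ or is a component of $\Gamma$. So there are at most $n+\Hu(\partial E)$ of them.

Let $x\in\operatorname{int}E$, and let $B_\varrho(y)$ be a disk with $\varrho>1$ which misses $\Gamma'$ and has $x$ in its closure. This disk is contained in $E$, so it misses $\Gamma$, and $\dist(y,S)\le1$ for some cluster $S$. By \eqref{near}, we have $\varrho\le1+3\eta\,d_S$ and $\Gamma_S$ meets $B_3(x)$. As $\Gamma_S$ is connected and has diameter at least $d_S/2$, we get $\Hu(\Gamma\cap B_4(x))\ge d_S/4$. Using $1-\varrho^{-2}\le2(\varrho-1)$, we conclude that
\[
1\le\mathcal{R}_{\Gamma'}(x)^{-2}+24\,\eta\,\Hu(\Gamma\cap B_4(x)),\qquad\mbox{for }x\in\operatorname{int}E.
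\]
We integrate over $E$. By Proposition \ref{prop:covering} and Fubini's theorem, for an absolute constant $C_1$,
\[
|E|\le(2+C_1\eta)\,\Hu(\Gamma\cap E^{(4)})+h\,n+C\,\Hu(\partial E).
\]
Since $h>2$, we can choose $\eta_0$ so that $(2+C_1\eta_0)(1+6\eta_0)\le h$. Then \eqref{length} gives
\[
|E|\le(2+C\eta)\,\nu(E^{(6)})+h\,k+C\,\Hu(\partial E).
\]
Finally, $E^{(6)}\setminus\operatorname{int}E$ is covered by $C\,\Hu(\partial E)$ unit disks, and (iii) follows from (i).
\end{proof}

\begin{lemma}[Trace inequality]\label{lm:trace}
Let $\nu$ be the measure of Proposition \ref{prop:measure}, with $\eta=\eta_0\,(2s-1)$. For every continuous $w\in H^s$ we have
\[
\int w^2\,d\nu\le\left(\frac1{2\gamma_s}+C\log\frac1\eta\right)\|w\|^2_{H^s}.
\]
\end{lemma}

\begin{proof}
By mollification we can assume that $w$ is smooth, with integrable Fourier transform. Suppose first that $s\le2/3$. The kernel of $(1-\Delta)^{-s}$ is
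\[
G(x)=\frac1{4\pi\,\Gamma(s)}\int_0^\infty t^{s-2}\,e^{-t-\frac{|x|^2}{4t}}\,dt.
\]
Dropping the factor $e^{-t}$, we find
\[
G(x)\le\frac{\Gamma(1-s)}{4^s\,\pi\,\Gamma(s)}\,|x|^{2s-2}\le\frac{1+C(2s-1)}{2\pi}\,|x|^{2s-2}.
\]
Since $t+|x|^2/(8t)\ge|x|/2$, we also have $G(x)\le C\,e^{-|x|/2}$ for $|x|\ge1$. By (ii) with $\sigma=2s-1$, and by (i),
\[
A:=\sup_{\operatorname{supp}\nu}G*\nu\le\frac1{\pi\,(2s-1)}+C\log\frac1\eta.
\]
We use Plancherel's identity, the bound $(1+|\xi|^2)^s\le1+|\xi|^{2s}$, and $2\,w(x)w(y)\le w(x)^2+w(y)^2$. This gives
\[
\int w^2\,d\nu\le\|w\|_{H^s}\left(\iint G(x-y)\,w(x)\,w(y)\,d\nu(x)\,d\nu(y)\right)^{\frac12}\le\|w\|_{H^s}\left(A\int w^2\,d\nu\right)^{\frac12},
\]
as desired. For $s>2/3$ we use the kernel of $(1-\Delta)^{-2/3}$. Then $A\le C$, which is enough.
\end{proof}

\subsection{A Poincar\'e inequality with an exceptional set}

\begin{prop}\label{prop:poincare}
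Let $\Omega$ be as in Theorem \ref{teo:main}, with $r_\Omega=1$. Let $f\in H^1$ be non-negative and Lipschitz, and let $w\in H^s$ be continuous. If $f\le|w|$ on $\R^2\setminus\Omega$, then
\[
\tau_{hk}(f)\le\big(\gamma_s^{-1/2}+C\big)\,\|w\|_{H^s}+C\,\|\nabla f\|.
\]
\end{prop}

\begin{proof}
The function $f$ tends to $0$ at infinity. Replacing it by $(f-\varepsilon)_+$ and letting $\varepsilon\to0$ at the end, we can assume that its support lies in $O=(-N,N)^2$, for an integer $N$. We set
\[
\Sigma=(\overline O\setminus\Omega)\cup\partial O.
\]
Then $f\le|w|$ on $\Sigma$, and every point of $\overline O$ is at distance at most $1$ from $\Sigma$. By boundary bumping, a component of $\Sigma$ which does not contain $\partial O$ is a component of $(\R^2)^*\setminus\Omega$, different from that of $\infty$. Thus $\Sigma$ has at most $k$ components. Let $\nu$ be given by Proposition \ref{prop:measure}, with $\eta=\eta_0(2s-1)$.

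Let $\bar f$ be the function which, on each square $Q=z+[0,1)^2$ with $z\in\Z^2$, equals the average $f_Q$ of $f$ over $Q$. We write $Q\sim Q'$ for squares with a common side. We have
\begin{equation}\label{averages}
\|f-\bar f\|^2+\int|f-\bar f|^2\,d\nu+\sum_{Q\sim Q'}|f_Q-f_{Q'}|^2\le C\,\|\nabla f\|^2.
\end{equation}
The first and third terms are handled by the Poincar\'e-Wirtinger inequality. For the second one, \cite[Lemma 7.16]{GT} and the Cauchy-Schwarz inequality give, for every $x\in Q$,
\[
|f(x)-f_Q|^2\le C\left(\int_Q\frac{|\nabla f(y)|}{|x-y|}\,dy\right)^2\le C\int_Q\frac{|\nabla f(y)|^2}{|x-y|^{1/2}}\,dy,
\]
and $\int_Q|x-y|^{-1/2}\,d\nu(x)\le C$ by (i).

Put $\tau=\tau_{hk}(\bar f)$, $t_0=\bar f^*(hk)$ and $g_Q=f_Q\wedge t_0$. For $t>0$, the closure $E_t$ of $\{\bar f>t\}$ is a lattice set contained in $\overline O$, and $\bar f>t$ on its interior. By \eqref{tail} and (iii),
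\[
\tau^2=\int_0^{t_0}\big(|E_t|-hk\big)\,2t\,dt\le(2+C\eta)\int\bar f^2\,d\nu+C\sum_{Q\sim Q'}|g_Q^2-g_{Q'}^2|.
\]
We write
\[
|g_Q^2-g_{Q'}^2|=|g_Q-g_{Q'}|^2+2\min\{g_Q,g_{Q'}\}\,|g_Q-g_{Q'}|.
\]
If $g_Q\ne g_{Q'}$, the minimum is one of the values $f_Q$, $f_{Q'}$ and is smaller than $t_0$. Moreover $\sum_{f_Q<t_0}f_Q^2\le\tau^2$, by \eqref{tail}. The Cauchy-Schwarz inequality and \eqref{averages} then yield
\[
\tau^2\le(2+C\eta)\int\bar f^2\,d\nu+C\,\|\nabla f\|^2+C\,\tau\,\|\nabla f\|.
\]
Solving for $\tau$ and using \eqref{averages} again, we get
\[
\tau_{hk}(f)\le\left((2+C\eta)\int f^2\,d\nu\right)^{\frac12}+C\,\|\nabla f\|.
\]
Finally $f\le|w|$ on $\operatorname{supp}\nu$, so Lemma \ref{lm:trace} applies. It remains to observe that
\[
(2+C\eta)\left(\frac1{2\gamma_s}+C\log\frac1\eta\right)\le\frac1{\gamma_s}+C\log\frac1\eta\le\big(\gamma_s^{-1/2}+C\big)^2.\qedhere
\]
\end{proof}

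\section{Proof of Theorem \ref{teo:main}}\label{sec:5}

By scaling, we can assume $r_\Omega=1$. Passing to absolute values, it is enough to show that
\[
\|u\|\le\mu_{s,k}^{-1/2}+C,
\]
for every Lipschitz function $u\ge0$ with compact support in $\Omega$ and $\E(u)\le1$.

Any non-negative Lipschitz function $g$ with compact support in $\Omega$ can be decomposed as
\[
g=v_g+w_g,\qquad v_g=\big(1+(-\Delta)^s\big)^{-1}g,\qquad\widehat{w_g}=|\xi|^{2s}\,\widehat{v_g}.
\]
The resolvent is the convolution with a probability measure. Hence $v_g$ is non-negative and Lipschitz, $w_g$ is continuous, and $v_g=|w_g|$ on $\R^2\setminus\Omega$. From $\E(g)=\int|\xi|^{2s}(1+|\xi|^{2s})^2|\widehat{v_g}|^2\,d\xi$ we get
\begin{equation}\label{split}
\E(v_g)+\|w_g\|^2_{H^s}\le\E(g),\qquad\|\nabla v_g\|^2\le\E(g).
\end{equation}

\smallskip\noindent{\it Case $1/2<s\le2/3$.}
Let $v=v_u$ and $X=\|w_u\|_{H^s}$, so that $\E(v)+X^2\le1$ by \eqref{split}. In this range $4s\le4-2s\le6s$, and therefore
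\[
\int_{\R^2}|\xi|^{4-2s}\,|\widehat v|^2\,d\xi\le\int_{\R^2}\big(|\xi|^{4s}+|\xi|^{6s}\big)\,|\widehat v|^2\,d\xi=X^2.
\]
For $t>0$ and $f=v\wedge t$, Plancherel's identity then gives
\[
\|\nabla f\|^2=\int_{\R^2}\nabla f\cdot\nabla v\,dx\le X\sqrt{\E(f)}.
\]
Since $f\le|w_u|$ outside $\Omega$, Proposition \ref{prop:poincare} yields
\[
\tau_{hk}(v\wedge t)\le\big(\gamma_s^{-1/2}+C\big)\,X+C\sqrt{\E(v\wedge t)}.
\]
By Lemma \ref{lm:trunc}, $\|v\|\le\mu_{s,k}^{-1/2}+C$. As $\|u-v\|\le X\le1$, the proof is complete in this case.

\smallskip\noindent{\it Case $2/3<s\le1$.}
Now $\gamma_s\ge\pi/6$. For $t>0$ we take $g=u\wedge t$ and apply Proposition \ref{prop:poincare} to the pair $v_g,w_g$. By \eqref{split},
\[
\tau_{hk}(u\wedge t)\le\tau_{hk}(v_g)+\|w_g\|\le C\sqrt{\E(u\wedge t)}.
\]
We conclude by Lemma \ref{lm:trunc}, with $v=u$ and $X=0$.\qed

\section{Proofs of Theorem \ref{teo:optimal} and Corollary \ref{cor:main}}\label{sec:6}

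We will use that removing finitely many points from an open set does not change $\lambda_s$. This is classical for $s=1$, and it is \cite[Lemma 6.1]{BB2} for $s<1$.

\subsection{Proof of Theorem \ref{teo:optimal}}
In view of Theorem \ref{teo:main}, we only have to show that $\Lambda_{s,k}^{-1/2}\ge\mu_{s,k}^{-1/2}-C$. We write $\gamma=\gamma_s$.

\smallskip\noindent{\it Step 1: construction of the set.}
Let $R=\sqrt{hk/\pi}$ and $W=B_{R-8}(0)$. If $R\le8$, it is understood that $W$ and all the $W^{(r)}$ are empty. Let $\mathcal{L}$ be the triangular lattice with minimal distance $\sqrt3$. Its Voronoi cells are regular hexagons with circumradius $1$ and area $h$. For $0<\delta<1$ we set
\[
L_\delta=\{x:x_2\in2\Z,\ |x_1|\ge\delta\}\setminus W^{(3)},\qquad Z=\mathcal{L}\cap W^{(6)}.
\]
The cells of the points of $Z$ lie in $B_{R-1}(0)$, so $\#Z\le k-1$. The set $L_\delta$ is a union of horizontal half-lines. Thus $L_\delta\cup\{\infty\}$ is connected, and so is $\R^2\setminus L_\delta$. Removing from the latter the points of $Z$, and further points if necessary, we obtain a set $\Omega$ which is multiply connected of order $k$.

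Each point of $W^{(5)}$ is within distance $1$ of $Z$, and each other point is within $1+\delta$ of $L_\delta$. Hence $r_\Omega\le1+\delta$, while $\lambda_s(\Omega)=\lambda_s(\R^2\setminus L_\delta)$. Letting $\delta\to0$, we deduce that
\begin{equation}\label{test}
\Lambda_{s,k}\,\|u\|^2\le\E(u),
\end{equation}
for every continuous $u\in H^s$ which tends to $0$ at infinity and vanishes on $\{x_2\in2\Z\}\setminus W^{(3)}$.

\smallskip\noindent{\it Step 2: an approximate ground state.}
The number $\mu:=\mu_s(\gamma,|W|)\in(0,\gamma]$ is the bottom of the spectrum of the self-adjoint operator $H=(-\Delta)^s+\gamma\,1_{\R^2\setminus W}$. So there is $\varphi$ with $\|\varphi\|=1$ and $\|(H-\mu)\varphi\|\le\mu^{3/2}$. Put $\varphi_0=\varphi\,1_{\R^2\setminus W}$ and $\tau=\|\varphi_0\|$. Then
\begin{equation}\label{ground}
\E(\varphi)+\gamma\,\tau^2\le\mu+\mu^{3/2},\qquad\|(-\Delta)^s\varphi\|\le C\mu+\gamma\,\tau.
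\end{equation}
By \eqref{lipschitz} (or trivially, if $W$ is empty),
\[
\E(\varphi)+\frac\gamma2\,\tau^2\ge\mu_s\Big(\frac\gamma2,|W|\Big)\ge\mu\,\Big(1-C\sqrt{\mu/\gamma}\Big).
\]
Subtracting this from \eqref{ground}, we obtain
\begin{equation}\label{smalltail}
\gamma^{3/2}\,\tau^2\le C\,\mu^{3/2},\qquad\mbox{and in particular}\qquad\gamma\,\tau\le C\sqrt\mu.
\end{equation}

\smallskip\noindent{\it Step 3: choice of the trial function.}
Fix a standard radial mollifier $\kappa_0$ supported in $B_1$, and let
\[
\kappa(x)=\frac12\int_{-1}^1\kappa_0(x_1,x_2-t)\,dt.
\]
If $q=q(x_2)$ is $2$-periodic with mean $\langle q\rangle$, then $\kappa*q\equiv\langle q\rangle$. Let $0\le\chi\le1$ be a $1$-Lipschitz function which vanishes on $W^{(2)}$ and equals $1$ outside $W^{(3)}$. We define
\[
\psi=\kappa*\varphi,\qquad g=\chi\,\psi,\qquad\zeta(x_2)=\sum_{n\ne0}b_n\,e^{i\pi nx_2},\qquad u=\psi-g\,\zeta,
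\]
where
\[
b_n=\frac{|n|^{-2s}}{N_s},\qquad N_s=\sum_{n\ne0}|n|^{-2s}\ge\frac2{2s-1}.
\]
The function $\zeta$ is real, continuous and equal to $1$ on $2\Z$. Thus $u$ is continuous, tends to $0$ at infinity and vanishes where required in \eqref{test}. The next step shows that $u\in H^s$. We record that
\begin{equation}\label{zeta}
\langle\zeta^2\rangle\le C\gamma^2,\qquad\sum_{n\neq 0}|\pi n|^{2s}\,b_n^2=\frac{\pi^{2s}}{N_s}\le\pi^{2s-1}\,\gamma\le\gamma+C\gamma^2.
\end{equation}

\smallskip\noindent{\it Step 4: estimate of the quotient.}
Since $\kappa$ is supported in $B_2$, we have $g=\chi\,(\kappa*\varphi_0)$. Hence $g^2\le\kappa*\varphi_0^2$ and $|\nabla g|^2\le C\,1_{B_2}*\varphi_0^2$. For every non-negative $2$-periodic $q=q(x_2)$, it follows that
\begin{equation}\label{periodic}
\int_{\R^2}g^2\,q\,dx\le\langle q\rangle\,\tau^2,\qquad\int_{\R^2}|\nabla g|^2\,q\,dx\le C\,\langle q\rangle\,\tau^2.
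\end{equation}
In particular $\|g\zeta\|\le C\gamma\tau$. By applying \eqref{periodic} to the translates of $\zeta^2$ and to the squared increments of $\zeta$, for every $y\in\R^2$ we get
\[
\begin{split}
\int_{\R^2}\zeta(x_2+y_2)^2\,|g(x+y)-g(x)|^2\,dx&\le C\min\{1,|y|^2\}\,\gamma^2\tau^2,\\
\int_{\R^2}g(x)^2\,|\zeta(x_2+y_2)-\zeta(x_2)|^2\,dx&\le\tau^2\sum_{n\ne0}b_n^2\,|e^{i\pi ny_2}-1|^2.
\end{split}
\]
For $s<1$, we integrate these against $c_s|y|^{-2-2s}\,dy$. This measure gives integral at most $C$ to $\min\{1,|y|^2\}$, and integral $|\xi|^{2s}$ to $|e^{i\xi\cdot y}-1|^2$. By \eqref{gagliardo}, Minkowski's inequality and \eqref{zeta},
\[
\E(g\zeta)\le\Big(\sqrt{\gamma+C\gamma^2}+C\gamma\Big)^2\tau^2\le\gamma\,\tau^2+C\,\gamma^{3/2}\tau^2.
\]
For $s=1$, the same bound follows from the Leibniz rule, \eqref{zeta} and \eqref{periodic}.

Convolution with $\kappa$ increases neither $\E(\varphi)$ nor $\|(-\Delta)^s\varphi\|$. So \eqref{ground} and \eqref{smalltail} give
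\[
\begin{split}
\E(u)&\le\E(\varphi)+2\,\|(-\Delta)^s\varphi\|\,\|g\zeta\|+\E(g\zeta)\\
&\le\mu+\mu^{3/2}+C\,(\mu+\gamma\tau)\,\gamma\tau+C\,\gamma^{3/2}\tau^2\le\mu+C\,\mu^{3/2}.
\end{split}
\]
The Fourier multiplier of the convolution differs from $1$ by at most $C\min\{1,|\xi|\}\le C|\xi|^s$. Thus
\[
\|u\|\ge1-\|\psi-\varphi\|-\|g\zeta\|\ge1-C\sqrt{\E(\varphi)}-C\gamma\tau\ge1-C\sqrt\mu.
\]
From \eqref{test} we conclude that $\Lambda_{s,k}^{-1/2}\ge\mu^{-1/2}-C$.

\smallskip\noindent{\it Step 5: conclusion.}
It remains to compare $\mu$ with $\mu_{s,k}$. If $\gamma\,k^s\le c_0$, then $\mu\le\gamma=\mu_{s,k}$ by Lemma \ref{lm:well}, and we are done. Otherwise, \eqref{order} gives $\mu_{s,k}^{-1/2}\le C\,k^{s/2}\le C\,R$. Then by \eqref{scaling}
\[
\mu^{-1/2}\ge\left(1-\frac8R\right)_+\mu_{s,k}^{-1/2}\ge\mu_{s,k}^{-1/2}-C,
\]
which ends the proof.\qed

\subsection{Proof of Corollary \ref{cor:main}}
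Since $\mu_{s,k}\le\pi/2$, Theorem \ref{teo:optimal} gives $\Lambda_{s,k}\ge c\,\mu_{s,k}$. It also gives $\Lambda_{s,k}\le4\,\mu_{s,k}$ when $\mu_{s,k}$ is below an absolute constant. In the remaining case we use $\Lambda_{s,k}\le\lambda_s(B_1)\le j_{0,1}^2$, which follows by considering the unit disk with $k-1$ punctures. Thus $\Lambda_{s,k}$ and $\mu_{s,k}$ are always comparable, and Theorem \ref{teo:optimal} becomes $|\Lambda_{s,k}-\mu_{s,k}|\le C\mu_{s,k}^{3/2}$. Together with \eqref{order}, this proves point (1). Point (2) follows from Theorem \ref{teo:optimal} and \eqref{dirichlet}. Point (3) follows from point (1) and the last assertion of Lemma \ref{lm:well}.\qed

\end{document}
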